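\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\CC{\mathbb C}
\def\ade{\mathbb A}\def\Qf{\widehat{\mathbb Q}}\def\Qpb{\overline{\mathbb Q}_p}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\U{\mathrm U}\def\Ad{\mathrm{Ad}}
\def\diag{\mathrm{diag}}\def\vol{\mathrm{vol}}\def\ord{\mathrm{ord}}
\def\Fil{\mathrm{Fil}}\def\Frac{\mathrm{Frac}}\def\Fr{\mathrm{Fr}}
\def\rd{\,\mathrm d}\def\trs{{}^t\!}\def\bsl{\backslash}
\def\bfG{\mathbf G}\def\bfB{\mathbf B}\def\bfT{\mathbf T}\def\bfN{\mathbf N}
\def\bfI{\mathbf I}\def\bfV{\mathbf V}\def\bfS{\mathbf S}\def\bfJ{\mathbf J}
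\def\bft{\mathbf t}
\def\bdf{\boldsymbol f}\def\bdg{\boldsymbol g}\def\bdF{\boldsymbol F}
\def\bdPi{\boldsymbol\Pi}\def\bpi{\boldsymbol\pi}
\def\calk{\mathcal K}\def\calq{\mathcal Q}\def\calr{\mathcal R}
\def\calo{\mathcal O}\def\cale{\mathcal E}
\def\frkN{\mathfrak N}\def\frkX{\mathfrak X}\def\Xc{\mathfrak X^{\mathrm{crit}}}
\def\scrl{\mathscr L}\def\scrp{\mathscr P}\def\scrf{\mathscr F}

\begin{document}

\title[The five-variable $p$-adic $L$-function for $\U(3)\times\U(2)$]
{A short construction of the five-variable $p$-adic $L$-function for $\U(3)\times\U(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hsieh and Yamana on the $p$-adic
$L$-function of a pair of Hida families on $\U(3)$ and $\U(2)$. The factors at
$p$ and at $\infty$ in the interpolation formula both come from one elementary
integral over $\GL_2$, and no integral is evaluated at any other bad prime.
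The parity hypothesis of the original theorem is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hsieh and Yamana \cite[Theorem 1.1]{HY} proved that the central values attached
to two Hida families on the definite unitary groups $\U(3)$ and $\U(2)$ are
interpolated by a function of five $p$-adic variables, with the Euler factor
predicted by Coates and Perrin-Riou. Our purpose is to prove their theorem with
very little local computation. We first recall the statement.

Let $E$ be an imaginary quadratic field with ring of integers $\mathfrak r$ and
discriminant $-D_E$, and let $p>3$ be a prime split in $E$. We identify $\CC$
with $\Qpb$ by a fixed isomorphism and regard $E\subset\QQ_p\subset\CC$.

\subsection{Hida families}\label{ssec:families}

Let $G=\U(3)$ and $H=\U(2)$ be the unitary groups of $T=\diag(t_1,1,t_2)$ and
$T'=\diag(t_1,t_2)$, where $t_1,t_2$ are positive rational numbers. Thus $H$ is
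the stabilizer in $G$ of the second basis vector $e_2$. Let $\Sigma_T^-$ be the
set of primes $q$ for which $H(\QQ_q)$ is compact. Fix maximal compact subgroups
$\calk=\prod_q\calk_q$ and $\calk'=\prod_q\calk'_q$ of the finite ad\`elic points
of $G$ and $H$. As in \cite{HY}, they are $\GL_3(\ZZ_q)$ and $\GL_2(\ZZ_q)$ at a
split prime. At an inert prime $\calk_q$ is hyperspecial, and $\calk_q'$ is the
stabilizer of a self-dual lattice unless $q\in\Sigma_T^-$. At ramified primes we
allow any choice. Let $N$ and $N'$ be positive integers prime to $p$ such that
\begin{equation}
\text{every prime dividing $NN'$ splits in $E$.}\tag{splt}\label{splt}
\end{equation}
Write $N\mathfrak r=\frkN\overline\frkN$ and
$N'\mathfrak r=\frkN'\overline{\frkN'}$ with coprime factors. The subgroups
$\calk_0(\frkN)$ and $\calk_1(\frkN)$ of $\calk$ are defined by requiring the last
row to be $(0,\dots,0,*)$ and $(0,\dots,0,1)$ modulo $\frkN$, and likewise for
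$\calk'$.

Let $n\in\{2,3\}$, let $T_n\subset\GL_n$ be the diagonal torus, and let $\calo$
be the ring of integers of a finite extension of $\QQ_p$. Let $\bfI_n$ be a
normal local ring, finite and flat over $\Lambda_n=\calo[[T_n(\ZZ_p)]]$. We write
$\frkX_n^{++}$ for the set of points $Q:\bfI_n\to\Qpb$ whose restriction to
$T_n(\ZZ_p)$ is a character of finite order times $\prod_iz_i^{k_i}$, with
integers $k_1<\dots<k_n$.

Let $\bdf$ and $\bdg$ be Hida families on $G$ and $H$, that is, non-zero ordinary
Hecke eigenforms over $\bfI_3$ and $\bfI_2$, of tame levels $\calk_1(\frkN)$ and
$\calk_1'(\frkN')$. As in \cite{HY}, their residual Galois representations are
assumed absolutely irreducible, so that there are representations $V_{\bdf}$ and
$V_{\bdg}$ of $\mathrm{Gal}(\overline\QQ/E)$ over $\bfI_3$ and $\bfI_2$. A point
$Q\in\frkX_n^{++}$ gives a unitary automorphic representation of $\U(n)$,
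written $\pi_Q$ for $n=3$ and $\sigma_Q$ for $n=2$. Its archimedean component has
highest weight $(-k_1,\dots,-k_n)$. Its component at $p$ is a principal series,
whose characters $\chi_1,\dots,\chi_n$ we order so that
\[\ord_p\chi_i(p)=-\lambda_i,\qquad \lambda_i=\tfrac{n+1}2-i-k_i.\]
When both groups are in play, the data for $H$ carry a prime.

\subsection{The $L$-series and its modified Euler factor}

Put $\calr=\bfI_3\widehat\otimes_\calo\bfI_2$ and
$\bfV=\mathrm{Ind}_E^\QQ(V_{\bdf}\otimes V_{\bdg}\otimes\varepsilon_{\rm cyc}^2)$.
The critical points form the set
\[\Xc=\{\calq=(Q,Q')\in\frkX_3^{++}\times\frkX_2^{++}\mid
k_1\le-k_2'\le k_2\le-k_1'\le k_3\}.\]
Given $\calq\in\Xc$, we write $\pi=\pi_Q$ and $\sigma=\sigma_{Q'}$. With
$\Gamma(\bfV_\calq,s)=\prod_{i,j}\Gamma_\CC(s+\frac12+|\lambda_i+\lambda_j'|)$,
the product $\Gamma(\bfV_\calq,s)L(\bfV_\calq,s)$ is the complete Rankin--Selberg
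$L$-function $L(s+\frac12,\pi\times\sigma)$ of the base changes to $E$.

At $p$ the positive Hodge--Tate weights of $\bfV_\calq$ belong to a
six-dimensional subrepresentation $\Fil^+\bfV_\calq$. Its gamma factor and the
modified Euler factor of \cite[\S1]{HY} are
\begin{align}
\gamma(\Fil^+\bfV_\calq,0)
&=\prod_{i+j\le3}\gamma\bigl(\tfrac12,\chi_i\chi_j'\bigr)
\prod_{i+j\ge4}\gamma\bigl(\tfrac12,(\chi_i\chi_j')^{-1}\bigr),\label{eq:Fil}\\
\cale(\Fil^+\bfV_\calq)&=\gamma(\Fil^+\bfV_\calq,0)^{-1}L_p(\bfV_\calq,0)^{-1}.\notag
\end{align}
All gamma factors are taken with the standard additive character $\psi_p$ of
$\QQ_p$.\footnote{In \cite[\S4]{HY} the last three factors of \eqref{eq:Fil} are
printed with $\psi_p^{-1}$, which changes the product by $\chi_2\chi_1'(-1)$. We
follow the definition that precedes their Theorem 1.1.}

\subsection{The period}

Let $\pi$ be one of the above representations of $\U(n)$, of conductor
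$\frkN_\pi$. Its period is defined in \cite{HY} as
\[\Omega^{(M)}(\pi)=[\calk:\calk_0(\frkN_\pi)]\,2^{\varkappa_\pi}
L^{(M)}(1,\pi,\Ad)\,\cale(\pi_p,\Ad)\,\mathcal B_{\pi_p}.\]
Here $2^{\varkappa_\pi}$ is the order of the component group of the parameter of
$\pi$, and $L^{(M)}$ keeps the archimedean factor but omits the primes dividing
$M$. If $p^c$ is the conductor of $\pi_p$ and $\pi_u$ its unramified part, then
\begin{align*}
\cale(\pi_p,\Ad)^{-1}&=L(1,\pi_u\times\pi_u^\vee)\prod_{i<j}\gamma(1,\chi_i/\chi_j)
\times\begin{cases}\zeta_p(1)^{-n}&(c=0),\\ p^{(n-1)c}\zeta_p(1)^{1-n}&(c>0),\end{cases}\\
\mathcal B_{\pi_p}&=\begin{cases}1&(c=0),\\
\zeta_p(n)L(1,\pi_u\times\pi_u^\vee)/L(1,\pi_p\times\pi_p^\vee)&(c>0).\end{cases}
\end{align*}
For $c>0$ the prime $p$ contributes $p^{(n-1)c}\zeta_p(1)/\zeta_p(n)$ to the
index. In both cases, therefore, for $p\nmid M$,
\begin{equation}\label{eq:period}
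\Omega^{(M)}(\pi)=i(\pi)\,2^{\varkappa_\pi}\zeta_p(1)^nL^{(Mp)}(1,\pi,\Ad)
\prod_{i<j}\gamma(1,\chi_i/\chi_j)^{-1},
\end{equation}
where $i(\pi)$ is the index formed with the prime-to-$p$ part of the conductor.

\subsection{The interpolation formula}

An element of the total ring of fractions $\Frac(\calr)$ is \emph{defined at}
$\calq$ if it can be written with a denominator that does not vanish at $\calq$.

\begin{theorem}\label{thm:main}
Assume \eqref{splt}. There is a unique $L_p(\bfV)\in\Frac(\calr)$ which is defined
at every $\calq=(Q,Q')\in\Xc$ and satisfies
\[\calq(L_p(\bfV))=\frac{\Gamma(\bfV_\calq,0)L(\bfV_\calq,0)}
{\Omega^{(NN')}(\pi_Q)\,\Omega^{(NN')}(\sigma_{Q'})}\,\cale(\Fil^+\bfV_\calq).\]
\end{theorem}

\begin{remark}\label{rem:history}
\begin{enumerate}
\item This is \cite[Theorem 1.1]{HY}, where it is also assumed that $NN'$ is odd
and $2\notin\Sigma_T^-$.
\item For $\U(n+1)\times\U(n)$, Y.~Liu \cite{Liu1} and D.~Liu and Sun \cite{LS}
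construct $p$-adic $L$-functions for the twists of a fixed representation, and
\cite{Liu2} interpolates the period over the ordinary eigenvariety.
Dimitrakopoulou \cite{Dim} treats Coleman families under a multiplicity one
hypothesis, with a formula for twists ramified at $p$ that involves a factor
depending on the test vector. The open orbit of $H$ on the flag variety is a
standard tool in this subject. Li, Liu, Su and Sun \cite{LLSS} obtain the gamma
factors by comparing integrals over this orbit with Rankin--Selberg integrals.
We use the orbit, but none of these results.
\item The idea of dividing a family of global periods by a family of local ones
is taken from Disegni \cite{Dis2}. Proposition \ref{prop:rational} is an
elementary case of the meromorphy studied by Cai and Fan \cite{CF}, and
Proposition \ref{prop:euler} is a form of the rigidity found in \cite{Saha,Dis1};
we prove both. The outer involution in \S\ref{ssec:form} and the contraction to
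the highest weight line in Lemma \ref{lem:limit} are used in \cite{HY}, the latter
following \cite{CH,Hs}.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof}

The global inputs are those of \cite{HY}: Hida theory, the classification of
automorphic representations with their Galois representations, and the
Ichino--Ikeda formula. Let $S$ be the set of bad primes other than $p$. We prove
an identity
\begin{equation}\label{eq:outline}
\calq(\Theta\Theta')=C\cdot\scrl(\calq)\cdot I_S(\calq),
\end{equation}
where $\scrl(\calq)$ is the desired value with the factors at $S$ removed, up to
a constant, and $I_S$ is the integral of a matrix coefficient at $S$. There are
three steps.
\begin{itemize}
\item[(i)] The theta elements $\Theta,\Theta'\in\calr[1/p]$ are limit points of
Riemann sums (Section \ref{sec:theta}). They exist because $\calr$ is compact, so
no distribution relation is needed.
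\item[(ii)] At $p$ and at $\infty$ the local period divided by the local norm is
governed by the integral of one function \eqref{eq:kernel} on $\GL_2$. At $p$ it
is a product of four beta integrals, which yield the six factors of
\eqref{eq:Fil} and the four adjoint factors together (Section \ref{sec:p}). At
$\infty$ it is a Vandermonde sum (Appendix \ref{sec:arch}). This replaces the
Whittaker computations of \cite[\S5]{HY} and the explicit branching laws of
\cite[Appendix A]{HY}.
\item[(iii)] The integral $I_S$ is a sum of geometric series in Hecke operators.
It is thus a rational function of $\calq$, and it can be made non-zero at any
given point (Section \ref{sec:S}). We divide by it. This replaces the newform
computations, Schmidt's operator, the auxiliary twist and the spherical
computations of \cite[\S4, \S6, Appendices B and C]{HY}.
\end{itemize}
For equal test vectors the left side of \eqref{eq:outline} is a square. Since
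$I_S$ is never evaluated, we do not recover the explicit normalization of the
square root given in \cite[\S4]{HY}, which is not part of Theorem \ref{thm:main}.

\section*{Notation}

We write $\ade$ and $\Qf$ for the ad\`eles and finite ad\`eles of $\QQ$, and
$\bpi=3.14\ldots$. Put $\Gamma_\RR(s)=\bpi^{-s/2}\Gamma(s/2)$ and
$\Gamma_\CC(s)=2(2\bpi)^{-s}\Gamma(s)$. Let $\bfG=G\times H$, with $H$ embedded
diagonally, and $\Pi=\pi\otimes\sigma$. We abbreviate $G_q=G(\QQ_q)$ and
$G_S=\prod_{q\in S}G_q$, and similarly for other groups and for representations.

The inclusion $E\subset\QQ_p$ identifies $\bfG$ with $\GL_3\times\GL_2$ over
$\QQ_p$ and over $\CC$. Let $\bfT$, $\bfN$, $\bfN^-$ be its diagonal, upper
unipotent and lower unipotent subgroups, $\bfB^-=\bfT\bfN^-$, and $\delta$ the
modulus character of $\bfT\bfN$ at $p$. Put
\[\bft=(\diag(p^2,p,1),\diag(p,1)),\qquad\text{so that}\quad\delta(\bft)=p^{-5}.\]

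Fix a finite set $S$ of primes, with $p\notin S$, which contains the divisors of
$2NN'D_E$. We take it so large that for $q\notin S\cup\{p\}$ the $t_i$ are units
and $\calk_q,\calk_q'$ are the groups of integral matrices. Put
$\Sigma=S\cup\{p,\infty\}$. Haar measures are products of local ones. They give
volume $1$ to the real groups and to $\calk_q,\calk_q'$ for $q\ne p$, and rational
volume to open compact subgroups at $p$. On $H_p$ we take
$|\det h|^{-2}\prod\mathrm dh_{ij}$. The groups $\ZZ_p$ and $\bfN(\ZZ_p)$ have
volume $1$.

\section{Hida families and their specializations}\label{sec:hida}

\subsection{Automorphic representations}\label{ssec:packets}

We use the following known facts for $n=2,3$. They come from Rogawski's
classification \cite[Chapters 11--14]{Rog} (see also \cite{KMSW}), from
\cite{Keys}, and from temperedness and local-global compatibility \cite{Car}.
\begin{itemize}
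\item[(A1)] Automorphic representations of $\U(n)$ have multiplicity one. Those of
regular highest weight are tempered everywhere. The $L$-packet of such a
representation is determined by its Galois representation, hence by its Hecke
eigenvalues at almost all split primes.
\item[(A2)] If the base change is cuspidal, every member of the packet is
automorphic. This applies to $\pi_Q$, whose Galois representation is irreducible.
\item[(A3)] Let $q$ be non-split. A tempered $L$-packet of $G_q$ or $H_q$ has at
most one member with a vector fixed by $\calk_q$ or $\calk'_q$. A packet of $G_q$
with such a member consists of the summands of a unitary unramified principal
series $I$, and $I$ is irreducible if $q$ is inert.
\end{itemize}

Let $q$ be ramified. The stabilizers $K_0,K_1$ of two adjacent vertices in the
tree of $G_q$ represent the classes of maximal compact subgroups. By the Iwasawa
decomposition $I^{K_0}$ and $I^{K_1}$ are lines. They are distinct, as $K_0$ and
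$K_1$ generate $G_q$. So they span the plane of Iwahori-fixed vectors, which meets
every summand of $I$. Hence every summand has a vector fixed by $K_0$ or by $K_1$.

We may therefore change the groups $\calk_q$ at ramified primes, while keeping the
Hecke eigenvalues of $\bdf$ at split primes. For every choice and every $Q$,
exactly one automorphic representation has the specialized eigenvalues and has
$\calk_q$-fixed vectors at all non-split $q$. We still call it $\pi_Q$. The change
stays within the $L$-packet, so it does not affect the formula in Theorem
\ref{thm:main}. For a given $Q$, it lets us prescribe the member $\pi_{Q,q}$ of
the local packet at each non-split $q$.

\subsection{$p$-adic avatars}

An automorphic form $\Phi$ on $\bfG$ extends uniquely to a left
$\bfG(\QQ)$-invariant function on $\bfG(\CC)\times\bfG(\Qf)$ which is algebraic
in the first variable. Its \emph{avatar} is $\widehat\Phi(g)=\Phi(g_p,g)$. It is a
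$p$-adically continuous function on the compact space $\bfG(\QQ)\bsl\bfG(\Qf)$,
hence bounded. For $\Phi\in\Pi$ and $x\in\bfG(\QQ_p)$ we have
\begin{equation}\label{eq:avatar}
\widehat\Phi(gx)=\bigl(\Pi_\infty(x)\Pi_p(x)\Phi\bigr)^\wedge(g).
\end{equation}
The same applies to each factor $\U(n)$.

For a tame level $K$, let $\bfS(K)$ be the module of ordinary $\bfI_n$-adic forms
on $\U(n)$. Its elements are $\bfI_n$-valued functions on
$\U(n)(\QQ)\bsl\U(n)(\Qf)/K$. Hida's control theorem \cite[\S2]{Ger} reads as
follows. It applies to every $K$, because $[E(\mu_p):E]>3$ and so $\U(n)(\QQ)$
has no element of order $p$.
\begin{itemize}
\item[(H)] $\bfS(K)$ is free of finite rank over $\bfI_n$. For $Q\in\frkX_n^{++}$,
composition with $Q$ identifies $\bfS(K)\otimes_Q\Qpb$ with the space of avatars
of the forms of tame level $K$, with the weight and finite part of $Q$, which are
highest weight vectors at $\infty$ and ordinary vectors at $p$.
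\end{itemize}
The ordinary vectors of $\pi_p$ form a line, and $\pi_p$ is a constituent of the
principal series of \S\ref{ssec:families} \cite[Lemma 5.4]{Ger}. This series is
irreducible since $\lambda_i-\lambda_{i+1}\ge2$, and the $\chi_i$ are unitary by
(A1). The same holds for $\sigma_p$.

Let $\chi=(\chi_1,\chi_2,\chi_3;\chi_1',\chi_2')$. We realize $\Pi_p$ on the smooth
functions with $f(bg)=(\chi\delta^{-1/2})(b)f(g)$ for $b\in\bfB^-(\QQ_p)$. For
$\ell\ge0$ put $\bfN_\ell=\bft^\ell\bfN(\ZZ_p)\bft^{-\ell}$, and let $f_\ell$ be
the function supported on $\bfB^-\bfN_\ell$ and equal to
$\vol(\bfN_\ell)^{-1}=p^{5\ell}$ on $\bfN_\ell$. Let $v_\infty\in\Pi_\infty$ be a
vector of highest weight $\xi_\infty=(-k_1,-k_2,-k_3;-k_1',-k_2')$. Then
\begin{equation}\label{eq:translate}
\xi_\infty(\bft)^\ell\,\Pi_p(\bft^\ell)f_0=\alpha^\ell p^{-5\ell}f_\ell,\qquad
\alpha=(\xi_\infty\chi\delta^{-1/2})(\bft).
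\end{equation}
The number $\alpha$ is a $p$-adic unit. Summing the case $\ell=1$ over
$\bfN_0/\bfN_1$ shows that it is the normalized $U_p$-eigenvalue of $f_0$. Hence
$f_0$ spans the ordinary line.

\subsection{Eigenforms through a given point}

\begin{lemma}\label{lem:lift}
For each $Q\in\frkX_3^{++}$ there is $\bdf_1\in\bfS(\calk_1(\frkN))$ with
$Q\circ\bdf_1\ne0$ which has the Hecke eigenvalues of $\bdf$ at the split primes
not dividing $Np$. The index $i(\pi_Q)$ is independent of $Q$. The same holds for
$\bdg$.
\end{lemma}

\begin{proof}
Put $K=\calk_1(\frkN)$, and let $\mathcal H$ be the full Hecke algebra of level
$K$ away from $p$. As $\bfI_3$ is noetherian, the eigenvalue conditions amount to
a finite linear system $Ax=0$ on the free module $\bfS(K)$. By (H) and
\S\ref{ssec:packets}, the kernel of $Q(A)$ is the space of $K$-fixed vectors in
$\bigotimes_{q\ne p}\pi_{Q,q}$. It is a non-zero absolutely simple
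$\mathcal H$-module. Since the points $Q$ are Zariski dense, $A$ has a non-zero
kernel over $\Frac(\bfI_3)$.

Choose a valuation ring $O$ of $\Frac(\bfI_3)$ dominating the local ring at $Q$.
The kernel $X$ of $A$ over $O$ is saturated, hence a free direct summand. Its
reduction is a non-zero $\mathcal H$-submodule of the kernel of $A$ over the
residue field, so it is all of that kernel. Thus $A$ has the same rank at $Q$ as
at the generic point, and Cramer's rule gives $\bdf_1$.

For $\mathfrak M\mid\frkN$, the idempotent of $\calk_1(\mathfrak M)$ has the same
rank on the reduction of $X$ as on its generic fibre. So the existence of a
$\calk_1(\mathfrak M)$-fixed vector does not depend on $Q$. By \cite{JPSS1},
neither does the prime-to-$p$ conductor.
\end{proof}

Let $\bdPi$ be the $\calr[1/p]$-module spanned by the $\bfG_S$-translates of all
products $\bdf_1\boxtimes\bdg_1$ of such eigenforms. We fix a factorization of each
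$\Pi$ and omit the spherical vectors outside $\Sigma$ from the notation. For
$\bdF\in\bdPi$ there is then a unique $\bdF_\calq\in\Pi_S$ with
\[\calq\circ\bdF=(v_\infty\otimes f_0\otimes\bdF_\calq)^\wedge.\]
By Lemma \ref{lem:lift} and irreducibility, the vectors $\bdF_\calq$ span $\Pi_S$.

\subsection{Regular functions}

\begin{definition}
A function $\scrf:\Xc\to\Qpb$ is \emph{regular} if for each $\calq_0\in\Xc$ there
are $a,b\in\calr$ with $\calq_0(b)\ne0$ and $\calq(b)\scrf(\calq)=\calq(a)$ for
all $\calq\in\Xc$.
\end{definition}

Regular functions form a ring. Exchanging $a$ and $b$ shows that the inverse of a
regular function without zeros is regular.

\begin{lemma}\label{lem:regular}
A regular function $\scrf$ is given by a unique element of $\Frac(\calr)$ defined
at all points of $\Xc$.
\end{lemma}

\begin{proof}
The ring $\calr$ is finite, free and generically \'etale over
$\calo[[X_1,\dots,X_5]]$, hence reduced. The set $\Xc$ is the preimage of a Zariski
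dense set of weights, hence dense in $\mathrm{Spec}\,\calr$. This gives
uniqueness, and lets us view $\calr$ as a ring of functions on $\Xc$. The ideal
$\{b\mid b\scrf\in\calr\}$ lies in no $\ker\calq$, so in no minimal prime. By prime
avoidance it contains, for each $\calq_0$, a non-zero-divisor $b$ with
$\calq_0(b)\ne0$. The fraction $(b\scrf)/b$ does not depend on $b$.
\end{proof}

\section{Riemann sums and theta elements}\label{sec:theta}

\subsection{A bilinear form}\label{ssec:form}

Conjugation of the entries, $g\mapsto g^c$, is an automorphism of $\bfG$ over
$\QQ$ which preserves $H$. Over $\QQ_p$ and $\CC$ it is
$g^c=\tau\,\trs g^{-1}\tau^{-1}$, where $\tau=T'^{-1}\in\GL_2(\QQ_p)=H_p$. For
$\Phi,\Phi'\in\Pi$ put $\Phi^\dagger(g)=\Phi(g^c\cdot(\tau,\tau))$, where
$(\tau,\tau)\in H(\CC)\times H(\Qf)$, and
\[\scrp(\Phi)=\int_{H(\QQ)\bsl H(\ade)}\Phi(h)\rd h,\qquad
[\Phi,\Phi']=\int_{\bfG(\QQ)\bsl\bfG(\ade)}\Phi(g)\Phi'^\dagger(g)\rd g.\]
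Then $\scrp(\Phi^\dagger)=\scrp(\Phi)$, and the avatar of $\Phi^\dagger$ is
$g\mapsto\widehat\Phi(g^c\tau)$. The forms $\Phi^\dagger$ realize the
contragredient of $\Pi$ \cite[Chapitre 4]{MVW}, so $[\,,]$ is non-degenerate by
(A1). It satisfies
\begin{align}
[\Pi(g)\Phi,\Phi']&=[\Phi,\Pi(\trs g)\Phi']
&&(g\in\bfG(\CC)\text{ or }g\in\bfG_p),\label{eq:contra}\\
[\Pi(g)\Phi,\Pi(g^c)\Phi']&=[\Phi,\Phi']&&(g\in\bfG_S).\label{eq:contraS}
\end{align}

Let $[\,,]_\infty$ be the form on $\Pi_\infty$ with the property \eqref{eq:contra}
and $[v_\infty,v_\infty]_\infty=1$. It is symmetric, and distinct weight spaces are
orthogonal. Let $[\,,]_p$ be the form on $\Pi_p$ with the property
\eqref{eq:contra} and $[f_\ell,f_\ell]_p=1$ for large $\ell$ (Proposition
\ref{prop:p}). By Schur's lemma there is a non-degenerate form $[\,,]_S$ on $\Pi_S$
such that
\begin{equation}\label{eq:factor}
[u\otimes f\otimes\phi,\,u'\otimes f'\otimes\phi']
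=(\dim\Pi_\infty)^{-1}[u,u']_\infty[f,f']_p[\phi,\phi']_S.
\end{equation}

\subsection{The test vectors}

For a character $\xi$ of $\bfT$, define $c_\xi$ on the big cell $\bfN^-\bfT\bfN$ by
$c_\xi(n^-sn)=\xi(s)$. Put
\[z=\left(\begin{bmatrix}1&1&0\\0&0&1\\1&0&0\end{bmatrix},
\begin{bmatrix}1&1\\0&1\end{bmatrix}\right)\in\GL_3(\ZZ)\times\GL_2(\ZZ).\]
Let $h=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in H$ and
$\Delta=\det h$. The leading principal minors of the two components of
$zh\,\trs z$ are $1+a$, $\Delta+d$, $\Delta$ and $a+b+c+d$, $\Delta$. Therefore
\begin{equation}\label{eq:kernel}
c_\xi(zh\,\trs z)=\frac{\xi_1}{\xi_2}(1+a)\cdot
\frac{\xi_2}{\xi_3}\Bigl(1+\frac d\Delta\Bigr)\cdot
\frac{\xi_1'}{\xi_2'}(a+b+c+d)\cdot(\xi_2\xi_2')(\Delta).
\end{equation}

Let $U_2\subset\GL_2(\CC)=H(\CC)$ be the standard unitary group, with volume $1$.
Put
\[Z_\infty=\int_{U_2}c_{\xi_\infty}(zh\,\trs z)\rd h,\qquad
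w=Z_\infty^{-1}\int_{U_2}\Pi_\infty(h\,\trs z)v_\infty\rd h.\]
Here $Z_\infty\ne0$ by Proposition \ref{prop:arch}. The vector $w$ is fixed by
$H(\CC)$. Since $[\Pi_\infty(g)v_\infty,v_\infty]_\infty=c_{\xi_\infty}(g)$, we
have
\begin{equation}\label{eq:w}
[\Pi_\infty(z)w,v_\infty]_\infty=1,\qquad[w,w]_\infty=Z_\infty^{-1}.
\end{equation}
The test vector attached to $\bdF\in\bdPi$ is
\[\Phi_\ell(\bdF,\calq)=w\otimes\Pi_p(z^{-1})f_\ell\otimes\bdF_\calq.\]

We need its level at $p$. For $\ell\ge1$ put
\begin{align*}
J_\ell&=\{h\in\GL_2(\ZZ_p)\mid h\equiv1\bmod p^\ell,\ a\equiv1\bmod p^{2\ell}\},\\
\bfJ_\ell&=\{g\in\GL_3(\ZZ_p)\times\GL_2(\ZZ_p)\mid
g_{ij}\in p^{\ell|i-j|}\ZZ_p\text{ in both components}\}.
\end{align*}
The numbers $p^{5\ell}\vol(J_\ell)$ and $p^{10\ell}\vol(\bfJ_\ell)$ are independent
of $\ell$. Let $\ell$ be at least the conductor exponent of $\chi$. An element of
$\GL_3(\ZZ_p)\times\GL_2(\ZZ_p)$ which is upper triangular modulo $p^\ell$
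multiplies $f_0$ by the value of $\chi$ on its diagonal. Now
$(\bft^{-\ell}g\bft^\ell)_{ij}=p^{\ell(i-j)}g_{ij}$, and the $(1,3)$ entry of
$zhz^{-1}$ is $a-1$. Hence
\begin{equation}\label{eq:level}
J_\ell\text{ fixes }\Pi_p(z^{-1})f_\ell,\qquad
(g,\trs g^{-1})\text{ fixes }f_\ell\otimes f_\ell\text{ for }g\in\bfJ_\ell.
\end{equation}

\subsection{Passage to the limit}

In this subsection $\ell$ tends to infinity through factorials, and all limits
are $p$-adic.

\begin{lemma}\label{lem:limit}
Fix $\calq$, $\bdF\in\bdPi$ and $u\in\Pi_\infty$. Uniformly in $x\in\bfG(\Qf)$,
\[p^{-5\ell}(u\otimes f_\ell\otimes\bdF_\calq)^\wedge(x)
-[u,v_\infty]_\infty\,\calq(\bdF(x\bft^\ell))\longrightarrow0.\]
\end{lemma}

\begin{proof}
By \eqref{eq:avatar} and \eqref{eq:translate}, the first term is
$(u_\ell\otimes f_0\otimes\bdF_\calq)^\wedge(x\bft^\ell)$ with
$u_\ell=\alpha^{-\ell}\xi_\infty(\bft)^\ell\Pi_\infty(\bft^{-\ell})u$. The operator
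$\xi_\infty(\bft)\Pi_\infty(\bft^{-1})$ fixes $v_\infty$ and multiplies every other
weight space by a positive power of $p$. As $\alpha^\ell\to1$, we get
$u_\ell\to[u,v_\infty]_\infty v_\infty$. The lemma follows because $\Pi_\infty$ is
finite-dimensional and avatars are bounded.
\end{proof}

\begin{proposition}\label{prop:theta}
Let $\bdF,\bdF'\in\bdPi$. There are $\Theta,\Theta',\eta\in\calr[1/p]$ and a
sequence $\ell\to\infty$ such that for every $\calq\in\Xc$
\[\scrp(\Phi_\ell(\bdF,\calq))\to\calq(\Theta),\qquad
\scrp(\Phi_\ell(\bdF',\calq))\to\calq(\Theta'),\qquad
[\bdF_\calq,\bdF'_\calq]_S=\calq(\eta).\]
\end{proposition}

\begin{proof}
Choose a tame level $K=K^c$ for $\bfG$ which fixes $\bdF$ and $\bdF'$, and put
$K_H=K\cap H(\Qf)$. Let $x$ run over representatives of
$H(\QQ)\bsl H(\Qf)/J_\ell K_H$, and put
\[m_x=\frac{p^{5\ell}\vol(J_\ell K_H)}{\#(H(\QQ)\cap xJ_\ell K_Hx^{-1})},\qquad
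\Theta_\ell=\sum_xm_x\bdF(xz^{-1}\bft^\ell).\]
The denominators are prime to $p$, so the rational numbers $m_x$ are $p$-adically
bounded, uniformly in $\ell$. For large $\ell$ the form
$\Phi_\ell=\Phi_\ell(\bdF,\calq)$ is right invariant under $H(\CC)J_\ell K_H$, by
\eqref{eq:level}. Using \eqref{eq:avatar}, we obtain
\[\scrp(\Phi_\ell)=\sum_xm_xp^{-5\ell}\widehat{\Phi_\ell}(x)
=\sum_xm_xp^{-5\ell}(\Pi_\infty(z)w\otimes f_\ell\otimes\bdF_\calq)^\wedge(xz^{-1}).\]
Lemma \ref{lem:limit}, \eqref{eq:w} and the ultrametric inequality give
$\scrp(\Phi_\ell)-\calq(\Theta_\ell)\to0$. Define $\Theta_\ell'$ from $\bdF'$ in
the same way.

Next let $(u_i)$ be an orthonormal basis for $[\,,]_\infty$. For large $\ell$ the
function
\[\sum_i(u_i\otimes f_\ell\otimes\bdF_\calq)\cdot
(u_i\otimes f_\ell\otimes\bdF'_\calq)^\dagger\]
is right invariant under $\bfG(\CC)\bfJ_\ell K$, by \eqref{eq:contra} and
\eqref{eq:level}. Its integral is $[\bdF_\calq,\bdF'_\calq]_S$ by
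\eqref{eq:factor}. Write this integral as a sum over
$y\in\bfG(\QQ)\bsl\bfG(\Qf)/\bfJ_\ell K$, with bounded weights $m_y$ formed from
$p^{10\ell}\vol(\bfJ_\ell K)$. Apply Lemma \ref{lem:limit} to both factors. Since
$\sum_i[u_i,v_\infty]_\infty^2=1$, we find
\[\calq(\eta_\ell)\to[\bdF_\calq,\bdF'_\calq]_S,\qquad
\eta_\ell=\sum_ym_y\bdF(y\bft^\ell)\bdF'(y^c\tau\bft^\ell).\]

The elements $\Theta_\ell,\Theta_\ell',\eta_\ell$ do not depend on $\calq$, and lie
in the compact metrizable set $p^{-r}\calr$ for some $r$. Take a subsequence along
which all three converge. Each $\calq$ is continuous, so the limits have the
stated properties.
\end{proof}

\section{The central value formula}\label{sec:central}

\subsection{The Ichino--Ikeda formula}

Tempered matrix coefficients of $\bfG_q$ are bounded by multiples of
Harish-Chandra's function $\Xi$. Let $K_q'\subset H_q$ be a special maximal compact
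subgroup, and let $a$ run over the usual Cartan representatives. The estimate for
$\Xi$ in \cite[\S II.1]{Wal} gives $\epsilon>0$ with
\begin{equation}\label{eq:Xi}
\vol(K_q'aK_q')\,\Xi(a)\ll\|a\|^{-\epsilon}.
\end{equation}
Indeed, up to logarithmic factors the left side is $q^{-(|x|+|y|)/2}$ for
$a=\diag(q^x,q^y)$ at a split prime. At a non-split prime it is $|u|_E^{1/2}$ for
$a=\diag(u,\bar u^{-1})$ in a hyperbolic basis, with $|u|_E\le1$. In particular
the integrals below converge absolutely.

\begin{theorem}[\cite{Z,BLZZ,BCZ}]\label{thm:II}
Let $\Pi=\pi\otimes\sigma$ be a tempered automorphic representation of
$\bfG(\ade)$. Let $\Phi\in\Pi$ and $\Psi\in\Pi^\vee$ be fixed by
$\calk_q\times\calk_q'$ for $q\notin\Sigma$, and let $(\,,)$ be the bilinear
Petersson pairing. Then
\[\scrp(\Phi)\scrp(\Psi)=
\frac{C_\Sigma\,L^\Sigma(\frac12,\pi\times\sigma)}
{2^{\varkappa_\pi+\varkappa_\sigma}L^\Sigma(1,\pi,\Ad)L^\Sigma(1,\sigma,\Ad)}
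\int_{H_\Sigma}(\Pi(h)\Phi,\Psi)\rd h,\]
where $C_\Sigma\in\bpi^6\QQ^\times$ does not depend on $\Pi$.
\end{theorem}

This is the formula conjectured in \cite{Har}. With Tamagawa measures the constant
is $L^\Sigma(1,\epsilon_{E/\QQ})\zeta^\Sigma(2)L^\Sigma(3,\epsilon_{E/\QQ})$, which
lies in $\bpi^6\QQ^\times$. Our measures are rational multiples of the Tamagawa
measures, as both give the automorphic quotients rational volume.

\subsection{Proof of Theorem \ref{thm:main}}

Put
\begin{align*}
Z_p&=\frac{\gamma(1,\chi_1'/\chi_2')\prod_{i<j}\gamma(1,\chi_i/\chi_j)}
{\gamma(\Fil^+\bfV_\calq,0)},\\
\scrl(\calq)&=\frac{L^{S\cup\{p\}}(\frac12,\pi\times\sigma)\cdot Z_p}
{2^{\varkappa_\pi+\varkappa_\sigma}L^{S\cup\{p\}}(1,\pi,\Ad)L^{S\cup\{p\}}(1,\sigma,\Ad)},
\end{align*}
where the archimedean factors are included. By \eqref{eq:period}, the value to be
interpolated is
\[\frac{\scrl(\calq)}{\zeta_p(1)^5\,i(\pi)\,i(\sigma)}\cdot
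\frac{\prod_{q\in S}L_q(\bfV_\calq,0)}
{\prod_{q\in S,\ q\nmid NN'}L(1,\pi_q,\Ad)L(1,\sigma_q,\Ad)}.\]
The indices are constant by Lemma \ref{lem:lift}. The Euler factors and their
inverses are regular by Proposition \ref{prop:euler}. By Lemma \ref{lem:regular}
it remains to prove that $\scrl$ is regular.

For $\bdF,\bdF'\in\bdPi$ put
\[I_S(\calq)=\int_{H_S}[\Pi_S(h)\bdF_\calq,\bdF'_\calq]_S\rd h.\]
Apply Theorem \ref{thm:II} to $\Phi_\ell(\bdF,\calq)$ and
$\Phi_\ell(\bdF',\calq)^\dagger$ with $\ell$ large. By \eqref{eq:factor},
\eqref{eq:w} and Proposition \ref{prop:p}, the integral over $H_\Sigma$ equals
$(Z_\infty\dim\Pi_\infty)^{-1}Z_pI_S(\calq)$, which is independent of $\ell$.
Proposition \ref{prop:arch} turns the first factor into the archimedean
$L$-factors. Letting $\ell\to\infty$ as in Proposition \ref{prop:theta}, we get
\[\calq(\Theta\Theta')=C\,\scrl(\calq)\,I_S(\calq)\quad(\calq\in\Xc),\qquad
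C=C_\Sigma/4\bpi^6\in\QQ^\times.\]

Fix $\calq_0$. By Proposition \ref{prop:nonzero} we can choose the groups $\calk_q$
at ramified primes and $\bdF,\bdF'$ so that $I_S(\calq_0)\ne0$. These choices do
not affect $\scrl$. By Proposition \ref{prop:rational} there are $a,b\in\calr$ with
$bI_S=a$ on $\Xc$ and $\calq_0(b)\ne0$. Then $\calq_0(a)\ne0$ and
$a\scrl=C^{-1}b\Theta\Theta'$ on $\Xc$. Clearing a power of $p$ shows that $\scrl$
is regular. \qed

\section{The local integral at $p$}\label{sec:p}

\begin{proposition}\label{prop:p}
There is a bilinear form $[\,,]_p$ on $\Pi_p$ with the property \eqref{eq:contra}
such that for all large $\ell$
\[[f_\ell,f_\ell]_p=1,\qquad
\int_{H_p}[\Pi_p(hz^{-1})f_\ell,\Pi_p(z^{-1})f_\ell]_p\rd h=Z_p.\]
\end{proposition}

Until the last step we replace $\chi$ by $\chi\delta^{-s}$ with $0<s<\frac16$, both
in $\Pi_p$ and in the expression for $Z_p$. Put $\xi=\chi^{-1}\delta^{-1/2}$.

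\subsection{Four beta integrals}

For characters $\mu,\nu$ of $\QQ_p^\times$ put $\mu^*=|\cdot|\mu^{-1}$ and
$\Gamma(\mu)=\gamma(1,\mu^{-1})$, and define the exponent $e(\mu)$ by
$|\mu|=|\cdot|^{e(\mu)}$. Recall from \cite[Chapter 2, \S2]{GGP} that
$\Gamma(\mu)\Gamma(\mu^*)=\mu(-1)$ and
\[B(\mu,\nu):=\int_{\QQ_p}\frac{\mu(u)\nu(1-u)}{|u(1-u)|}\rd u
=\frac{\Gamma(\mu)\Gamma(\nu)}{\Gamma(\mu\nu)}.\]
The integral converges absolutely if $e(\mu)>0$, $e(\nu)>0$ and $e(\mu\nu)<1$.

\begin{lemma}\label{lem:beta}
The integral $\int_{H_p}c_\xi(zh\,\trs z)\rd h$ converges absolutely and equals
$Z_p$.
\end{lemma}

\begin{proof}
Put $\rho_1=\chi_2/\chi_1$, $\rho_2=\chi_3/\chi_2$, $\rho'=\chi_2'/\chi_1'$,
$\omega_{ij}=(\chi_i\chi_j')^{-1}|\cdot|^{1/2}$ and $\omega=\omega_{22}$. The first
three have exponent $2s$, and $e(\omega)=\frac12-s$. Outside a null set we use the
coordinates $a$, $\Delta$, $x=d/\Delta$ and $y=a+b$. In these,
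\[\mathrm dh=\frac{\mathrm da\rd\Delta\rd x\rd y}{|\Delta(y-a)|},\qquad
r:=a+b+c+d=y-\Delta\frac{1-xy}{y-a}.\]
By \eqref{eq:kernel} the integrand is
$\rho_1(1+a)\rho_2(1+x)\rho'(r)\omega(\Delta)\,|(1+a)(1+x)r|^{-1}$. Substituting
$\Delta=uy(y-a)/(1-xy)$, so that $r=y(1-u)$, turns the integral into
\[B(\omega,\rho')\int\frac{(\rho'\omega)(y)}{|y|}
\int\frac{\rho_1(1+a)\,\omega(y-a)}{|(1+a)(y-a)|}\rd a
\int\frac{\rho_2(1+x)\,\omega^*(1-xy)}{|(1+x)(1-xy)|}\rd x\rd y.\]
The substitutions $1+a=u(1+y)$ and $1+x=u(1+y)/y$ evaluate the inner integrals as
\[B(\rho_1,\omega)\frac{(\rho_1\omega)(1+y)}{|1+y|}\qquad\text{and}\qquad
B(\rho_2,\omega^*)\frac{(\rho_2\omega^{-1})(1+y)}{\rho_2(y)}.\]
Since $\rho'\omega/\rho_2=\omega_{31}$, the remaining integral over $y=-u$ is
$\omega_{31}(-1)B(\omega_{31},\rho_1\rho_2)$. All four beta integrals converge for
$0<s<\frac16$, so the same computation with absolute values proves absolute
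convergence. The result is
\[\omega_{31}(-1)\,
\frac{\Gamma(\omega)\Gamma(\rho')}{\Gamma(\omega_{21})}\cdot
\frac{\Gamma(\rho_1)\Gamma(\omega)}{\Gamma(\omega_{12})}\cdot
\frac{\Gamma(\rho_2)\Gamma(\omega^*)}{\Gamma(\omega_{32}^*)}\cdot
\frac{\Gamma(\omega_{31})\Gamma(\rho_1\rho_2)}{\Gamma(\omega_{11})}.\]
Now $\omega_{31}(-1)\Gamma(\omega_{31})=\Gamma(\omega_{31}^*)^{-1}$ and
$\Gamma(\omega)^2\Gamma(\omega^*)=\Gamma(\omega^*)^{-1}$, so this equals
\[\frac{\Gamma(\rho')\Gamma(\rho_1)\Gamma(\rho_2)\Gamma(\rho_1\rho_2)}
{\prod_{i+j\le3}\Gamma(\omega_{ij})\prod_{i+j\ge4}\Gamma(\omega_{ij}^*)}.\]
This is $Z_p$, because $\Gamma(\omega_{ij})=\gamma(\frac12,\chi_i\chi_j')$ and
$\Gamma(\omega_{ij}^*)=\gamma(\frac12,(\chi_i\chi_j')^{-1})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:p}}

For $s>0$ the standard intertwining integral $Mf(g)=\int_{\bfN}f(ng)\rd n$
converges absolutely \cite[\S IV.1]{Wal}. Normalize the invariant integral over
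$\bfB^-\bsl\bfG_p$ to be the integral over $\bfN$, and put
\[[f,f']_p=\int(Mf)(\trs y^{-1})f'(y)\rd y
=\iint f(x)f'(y)\,c_\xi(x\,\trs y)\rd x\rd y.\]
The second expression comes from the substitution $x\mapsto x\,\trs y$ in $Mf$.
It shows that \eqref{eq:contra} holds, and that
\begin{equation}\label{eq:average}
[\Pi_p(g)f_\ell,\Pi_p(g')f_\ell]_p=\text{the average of }
c_\xi\bigl(ng^{-1}\,\trs(n'g'^{-1})\bigr)\text{ over }n,n'\in\bfN_\ell.
\end{equation}
For $g=g'=1$ and large $\ell$ this is $1$.

An element $h\in H$ which fixes $\bfB^-z$ preserves the line of the row vector
$(1,1,0)$, the plane spanned by it and $(0,0,1)$, and the line of $(1,1)$. These
conditions give in turn $(a,b)=(1,0)$, $c=0$ and $d=1$. As
$\dim\bfB^-+\dim H=\dim\bfG$, the map $(b,h)\mapsto bzh$ is an open embedding. So
for large $\ell$, independently of $s$, each $n\in\bfN_\ell$ satisfies
$nz=b_nzh_n$, with $h_n\in H_p$ and with $b_n\in\bfB^-$ so close to $1$ that
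$\xi(b_n)=1$. For $g=hz^{-1}$ and $g'=z^{-1}$, the function averaged in
\eqref{eq:average} is then $c_\xi(zh_nh^{-1}\,\trs h_{n'}\,\trs z)$. By Lemma
\ref{lem:beta} its integral over $h$ is $Z_p$ for all $n,n'$. This proves both
formulas for $s>0$.

Finally let $s\to0$. The original $\chi_i$ are unitary and distinct, and so are
the $\chi_j'$. Hence $Z_p$ and the operator $M$ are holomorphic at $s=0$, and the
first expression for $[\,,]_p$ extends to $s=0$. In that expression
$y\mapsto(Mf)(\trs y^{-1})$ is a vector of the contragredient principal series,
and it stays bounded on $\GL_3(\ZZ_p)\times\GL_2(\ZZ_p)$. The matrix coefficients
in question are therefore $O(\Xi(h)\|h\|^{\kappa s})$ for a constant $\kappa$. By
\eqref{eq:Xi}, dominated convergence applies. \qed

\section{The ramified primes}\label{sec:S}

\subsection{Rationality of the local integral}

\begin{proposition}\label{prop:rational}
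For all $\bdF,\bdF'\in\bdPi$ the function $I_S$ is regular.
\end{proposition}

\begin{proof}
Let $K'=\prod_{q\in S}K_q'$ be as in \eqref{eq:Xi}. By \eqref{eq:contraS} we may
replace $\bdF$ and $\bdF'$ by their averages over $K'$ and $K'^c$. Then
\[I_S(\calq)=\sum_a\vol(K'aK')\,[\Pi_S(a)\bdF_\calq,\bdF'_\calq]_S,\]
where $a$ runs over the Cartan representatives. At a non-split prime these are
the non-negative powers of one element, or just $1$ if $H_q$ is compact. At a split
prime they are the $\diag(q^x,q^y)$ with $x\ge y$, and we cut this half plane along
the rays through $(1,1)$, $(1,0)$, $(0,-1)$, $(-1,-1)$. Taking products over $S$, we
partition the representatives into finitely many sets
\[\{a_1^{m_1}\cdots a_r^{m_r}\mid m_1,\dots,m_r\ge1\}\qquad(r\ge0).\]
In each set the $a_i$ are independent and lie in one closed Weyl chamber of
$\bfG_S$. The volume is $c_0c_1^{m_1}\cdots c_r^{m_r}$ with positive rational $c_i$,
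and $c_i^m\Xi(a_i^m)\to0$ by \eqref{eq:Xi}.

Choose a principal congruence subgroup $K\subset\bfG_S$, relative to bases in which
the representatives are diagonal, such that $K$ fixes $\bdF$ and $K^c$ fixes
$\bdF'$. Let $e_K$ be its idempotent and $U_i=c_ie_Ka_ie_K$. By the Iwahori
decomposition of $K$, the map $a\mapsto e_Kae_K$ is multiplicative on each closed
chamber \cite[Lemma 4.1.5]{Cas}. Hence $U_i^m\to0$, in the complex topology, on the
$K$-fixed vectors of any tempered representation, and the above set contributes
\begin{equation}\label{eq:cone}
c_0\Bigl[\prod_iU_i(1-U_i)^{-1}\bdF_\calq,\ \bdF_\calq'\Bigr]_S.
\end{equation}

Let $d_i\in\calr[1/p]$ be the determinant of $1-U_i$ on the free
$\calr[1/p]$-module of ordinary forms on $\bfG$ of level $K$ at $S$ and spherical
outside $\Sigma$. By (H) and (A1) only tempered representations occur in the fibre
at $\calq\in\Xc$. Hence $d_i$ has no zero on $\Xc$. By the Cayley--Hamilton theorem
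$d_i(1-U_i)^{-1}$ is a polynomial in $U_i$ over $\calr[1/p]$. So \eqref{eq:cone}
equals $[\bdF''_\calq,\bdF'_\calq]_S/\prod_i\calq(d_i)$ for some $\bdF''\in\bdPi$,
and this is regular by Proposition \ref{prop:theta}.
\end{proof}

\subsection{Non-vanishing}

\begin{proposition}\label{prop:nonzero}
Given $\calq_0\in\Xc$, one can choose the groups $\calk_q$ at ramified primes and
$\bdF,\bdF'\in\bdPi$ so that $I_S(\calq_0)\ne0$.
\end{proposition}

\begin{proof}
The vectors $\bdF_{\calq_0}$ span $\Pi_S$. By \S\ref{ssec:packets} it suffices to
find, for each $q\in S$, a member $\pi'$ of the packet of $\pi_q$ and a matrix
coefficient of $\pi'\otimes\sigma_q$ with non-zero integral over $H_q$. If $q$ is
split, this integral is a non-zero constant times a product of two Rankin--Selberg
integrals at $s=\frac12$ \cite[Proposition 4.10]{Z}, and these do not vanish
identically \cite{JPSS2}.

Let $q$ be non-split, and let $I$ be the principal series in (A3). It is enough to
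treat $I\otimes\sigma_q$. The space $I$ consists of sections of a line bundle over
the isotropic lines in $E_q^3$. Choose $v\perp e_2$ of norm $-1$, and let
$C\simeq\U(1)$ be its stabilizer in $H_q$. By Witt's theorem the isotropic lines
not orthogonal to $e_2$ form one open $H_q$-orbit, that of $v+e_2$, with stabilizer
$C$. The compact group $C$ acts trivially on the fibre, since $I$ is unramified.
Thus $I$ contains $C_c^\infty(C\bsl H_q)$ with its $L^2$ inner product.

Suppose that $\sigma_q$ has a non-zero $C$-fixed vector $y$. Take an open compact
subgroup $J\supset C$ of $H_q$ which fixes $y$, and let $f\in I$ be its
characteristic function. Then $\langle I(h)f,f\rangle$ vanishes for $h\notin J$, so
\[\int_{H_q}\langle I(h)f,f\rangle\langle\sigma_q(h)y,y\rangle\rd h
=\vol(J)\|f\|^2\|y\|^2\ne0.\]

It remains to find $y$, given that $\sigma_q$ has a $\calk_q'$-fixed vector. If
$q\in\Sigma_T^-$, then $C\subset\calk_q'=H_q$. If $q\notin\Sigma_T^-$ is inert, we
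can take $v$ in an orthogonal basis of the self-dual lattice, and again
$C\subset\calk_q'$.

Let $q\notin\Sigma_T^-$ be ramified. Then $H_q=\SL_2(\QQ_q)\cdot C$ acts
transitively on the vertices and on the edges of the tree of $\SL_2(\QQ_q)$. So the
compact group $C$ interchanges the two types of vertices, and must stabilize an
edge $\{x,x'\}$. If $\calk_q'$ is the stabilizer of an edge, we are done. Otherwise
it is the stabilizer of a vertex, and its fixed vector gives an equivariant family
of non-zero vectors $y_x$ indexed by the vertices. Take $y=y_x+y_{x'}$. If $y$ were
zero, all the $y_x$ would agree up to sign. Then $\sigma_q$ would be
one-dimensional, which contradicts temperedness.
\end{proof}

\subsection{The Euler factors}

\begin{proposition}\label{prop:euler}
For $q\ne p$, the functions $L_q(\bfV_\calq,0)$, $L(1,\pi_q,\Ad)$ and
$L(1,\sigma_q,\Ad)$ of $\calq$ are regular and have no zeros.
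\end{proposition}

\begin{proof}
Each is $L_q(W_\calq,0)$ for a Galois representation $W$ over $\calr$. For the
adjoint factors, $W$ is the tensor induction of $V_{\bdf}$ or $V_{\bdg}$ to $\QQ$,
twisted by $(\epsilon_{E/\QQ}\varepsilon_{\rm cyc})^n$. Grothendieck's monodromy
theorem attaches to $W$ a Weil--Deligne representation $(r,\mathcal N)$ over
$\calr[1/p]$, compatibly with specialization. The invariants $D$ of inertia under
$r$ form a direct summand, and
\[L_q(W_\calq,0)^{-1}=\det\bigl(1-\Fr\mid\ker(\mathcal N|D_\calq)\bigr).\]
By temperedness and local-global compatibility, $D_\calq$ is pure of weight
$\mathsf w=-1$ or $-2$. This means that $D_\calq=\bigoplus_jD_j$, where the
eigenvalues of $\Fr$ on $D_j$ have absolute value $q^{j/2}$, and that
$\mathcal N^i:D_{\mathsf w+i}\to D_{\mathsf w-i}$ is bijective for $i\ge0$. Thus
$\mathcal N:D_j\to D_{j-2}$ is injective for $j>\mathsf w$ and surjective for
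$j\le\mathsf w$. In particular the determinant is not zero.

By Hensel's lemma the decomposition at $\calq_0$ lifts to the strict henselization
of the local ring at $\calq_0$. There each block of $\mathcal N$ is a split
injection or a surjection, since this holds over the residue field. So the
cokernel of $\mathcal N$ on $D$ is free on a Zariski neighbourhood of $\calq_0$. On
this neighbourhood $\ker\mathcal N$ is a direct summand and commutes with
specialization. The determinant is therefore $a/b$ wherever $b\ne0$, for some
$a,b\in\calr$ with $\calq_0(b)\ne0$. The pair $(ab,b^2)$ shows that it is regular,
and hence so is its inverse.
\end{proof}

\appendix

\section{The archimedean integral}\label{sec:arch}

Recall that $L(\frac12,\pi_\infty\times\sigma_\infty)=\Gamma(\bfV_\calq,0)$, and that
the adjoint factor for $\U(n)$ is
$\Gamma_\RR(s+1)^n\prod_{i<j}\Gamma_\CC(s+\lambda_i-\lambda_j)$.

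\begin{proposition}\label{prop:arch}
\[Z_\infty\dim\Pi_\infty=4\bpi^6\,
\frac{L(1,\pi_\infty,\Ad)L(1,\sigma_\infty,\Ad)}
{L(\frac12,\pi_\infty\times\sigma_\infty)}.\]
\end{proposition}

\begin{proof}
Let $m_1,\dots,m_4\ge0$ be the successive gaps in
$k_1\le-k_2'\le k_2\le-k_1'\le k_3$. Put $A=m_1+m_2$, $B=m_3+m_4$ and $C=m_2+m_3$.
On $U_2$ we have $c=-\bar b\Delta$ and $d=\bar a\Delta$, so \eqref{eq:kernel}
becomes
\[(1+a)^A(1+\bar a)^B\bigl(a+b+\Delta(\bar a-\bar b)\bigr)^C\Delta^{-m_2}.\]
Here $a$ is uniformly distributed in the unit disc, and $\Delta$ and $b/|b|$ are
uniformly distributed on the circle, independently. Averaging the last two factors
over $\Delta$ and $b/|b|$ gives
\[\binom C{m_2}\sum_j\binom{m_2}j\binom{m_3}ja^{m_3-j}\bar a^{m_2-j}(a\bar a-1)^j
=\frac{\partial_a^{m_2}\partial_{\bar a}^{m_3}(a\bar a-1)^C}{m_2!\,m_3!},\]
by the Leibniz rule. We integrate by parts $C$ times; there are no boundary terms.
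With $\mathrm da$ the uniform probability measure on the disc, this gives
\begin{align*}
Z_\infty&=\frac{A!\,B!}{\prod_im_i!}
\int_{|a|<1}(1+a)^{m_1}(1+\bar a)^{m_4}(1-|a|^2)^C\rd a\\
&=\frac{A!\,B!}{\prod_im_i!}\sum_j\binom{m_1}j\binom{m_4}j\frac{j!\,C!}{(j+C+1)!}
=\frac{A!\,B!\,C!\,(A+B+1)!}{(m_1+C+1)!\,(m_4+C+1)!\prod_im_i!}.
\end{align*}
The last step is Vandermonde's identity
$\sum_j\binom{m_1}j\binom{m_4+C+1}{m_4-j}=\binom{A+B+1}{m_4}$.

The six numbers $|\lambda_i+\lambda_j'|-\frac12$ are $m_1,\dots,m_4$, $m_1+C+1$ and
$m_4+C+1$. The differences in the adjoint factors are $A+1$, $B+1$, $A+B+2$ and
$C+1$, and their product is $2\dim\Pi_\infty$ by Weyl's formula. As
$\Gamma_\RR(2)=\bpi^{-1}$, we obtain
\[\frac{L(\frac12,\pi_\infty\times\sigma_\infty)}
{L(1,\pi_\infty,\Ad)L(1,\sigma_\infty,\Ad)}
=\frac{8\bpi^6\,(m_1+C+1)!\,(m_4+C+1)!\prod_im_i!}
{(A+1)!\,(B+1)!\,(A+B+2)!\,(C+1)!}
=\frac{4\bpi^6}{Z_\infty\dim\Pi_\infty}.\qedhere\]
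\end{proof}

\end{document}
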